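\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\CC{{\mathbb C}}
\def\loc{{\rm loc}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[]{Sharp $L^2$-extension of $\dbar$-closed forms for singular, partially positive metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strengthening theorems of Berndtsson and of Qing, Zhou and Zhu, we extend $\dbar$-closed forms with the sharp $L^2$-estimate when the metric is singular, its curvature is only partially positive, and the K\"ahler manifold is not holomorphically convex. The extension is smooth if the coefficients of the given form are smooth combinations of elements of the multiplier ideal. An example shows that this hypothesis cannot be omitted.
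\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Ohsawa, Takegoshi and Manivel, \cite{OT}, \cite{Manivel}, holomorphic sections of an adjoint bundle extend from a submanifold with control of the $L^2$-norm. For $\dbar$-closed $(n,q)$-forms with $q\geq1$ the same proof meets a regularity problem, see \cite{Dem00}. Koziarz, \cite{Koziarz}, got around it by extending cohomology classes, and Berndtsson, \cite{Berndtsson}, then extended the forms themselves. In Berndtsson's theorem $(X,\omega)$ is a compact K\"ahler manifold, and the submanifold is a divisor defined by a section $s$ of a line bundle $S$, with $|s|^2\leq e^{-1/\delta}$. The metric $\phi$ is smooth and satisfies
\be\label{B}
i\ddbar\phi\wedge\omega^q\geq0,\qquad (i\ddbar\phi-\delta\Theta_S)\wedge\omega^q\geq0,
\ee
so that only sums of $q+1$ eigenvalues need to be nonnegative. The constant is absolute but not specified. McNeal and Varolin, \cite{MV}, proved the corresponding theorem on Stein manifolds. Chen and Rao, \cite{CR}, treated weakly pseudoconvex manifolds when the first inequality is strict, and Huang, \cite{Huang}, treated vector valued forms on a fibre of a proper submersion. These results are for smooth metrics, and the singular case is raised as a problem in \cite{MV} and \cite{CR}.

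For singular metrics with semipositive curvature, cohomology classes were extended without estimates by Cao, Demailly and Matsumura, \cite{CDM}, and by Zhou and Zhu, \cite{ZZ}. Very recently Qing, Zhou and Zhu, \cite[Theorem 1.2]{QZZ}, obtained the optimal estimate in that setting, and theirs is the closest result to ours. In these three papers $X$ is holomorphically convex. This makes the cohomology groups Hausdorff, so that a limit of exact errors is exact. Remark 1.4 of \cite{QZZ} also announces an optimal extension theorem for smooth closed forms on weakly pseudoconvex manifolds, proving a conjecture from \cite{Dem00}. We have not seen that work. It presumably overlaps with Theorem \ref{sub} below, and we claim no priority for the conjecture.

Our main result, Theorem \ref{main}, has the optimal constant and the general weights of \cite{QZZ}, and goes further in three respects. First, $X$ only needs an exhaustion function $\xi$ with $i\ddbar\xi\wedge\omega^q\geq0$. This includes all weakly pseudoconvex K\"ahler manifolds, whose cohomology need not be Hausdorff. Second, the singular metric only needs to be positive in the partial sense of \eqref{B}, and the forms may take values in a vector bundle. Third, with an arbitrarily small loss in the estimate we extend the given form and not just its class, and the extension is smooth if the data are.

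For a submanifold of codimension $r$ this gives Berndtsson's theorem for singular metrics, with the sharp constant $(1+1/\delta)(2\pi)^r/r!$ when $|s|<1$. In his normalization the best absolute constant turns out to be $2\pi$. Smoothness of the data must here be understood relative to the multiplier ideal. We give an example of a smooth closed form of finite norm which has no smooth extension of finite norm, even locally.

Let us indicate what replaces the Hausdorff property. That $U$ extends $f$ means that $U-f$ is locally square integrable against a singular weight $e^{-\Phi}$. The $L^2$-method gives approximate extensions, but they are bounded only for a slightly smaller weight, so the condition seems to be lost in the limit. We show that the strong openness theorem of Guan and Zhou, \cite{GZopen}, holds, with an estimate, for all functions $g$ such that $g$ and $\dbar g$ lie in $L^2(e^{-\Phi})$. By duality, solving $\dbar$ locally wins back the part of the weight that was lost. The limit is therefore an extension up to a truly exact error, and such an error can be removed at almost no cost, as in \cite[Proposition 2.1]{Berndtsson}.

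We assume throughout that $q\geq1$; for $q=0$ see \cite{GZ} and \cite{ZZ}. We only consider data of finite norm, and do not decide whether the purely qualitative theorem of \cite{CDM} holds without holomorphic convexity.

\section{$\dbar$-exact errors}

In this section $(X,\omega)$ is any Hermitian manifold of dimension $n$, and $E$ is a holomorphic vector bundle with a smooth metric. A {\it form of degree $p$} is an $E$-valued $(n,p)$-form. We integrate against $\omega^n/n!$, and the $dz_j$ are orthonormal if $\omega=i\sum dz_j\wedge d\bar z_j$. A function is quasi-psh if it is locally the sum of a smooth function and a plurisubharmonic (psh) function not identically $-\infty$.

Fix a quasi-psh function $\Phi$, with multiplier ideal sheaf $\cI(\Phi)$. Let $\cL^p$ be the sheaf of forms $g$ of degree $p$ with $g$ and $\dbar g$ in $L^2_\loc(e^{-\Phi})$. Let $\cS^p\subset\cL^p$ be the sheaf of forms with coefficients in $\cI(\Phi)\cdot C^\infty$.

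By H\"ormander's theorem, \cite{Hormander}, if $\Phi$ is psh in a ball of radius $\rho$ and $g$ is a closed form of positive degree there, we can solve $\dbar e=g$ with
\be\label{H}
\int|e|^2e^{-\Phi}\leq C\rho^2\int|g|^2e^{-\Phi}.
\ee
By Malgrange's theorem, \cite[Chapter VI]{Malgrange}, the ring of smooth germs is flat over the ring of holomorphic germs. Hence the Dolbeault resolution stays exact when multiplied by an ideal sheaf. So $\cL^\bullet$ and $\cS^\bullet$ are both fine resolutions of $K_X\otimes E\otimes\cI(\Phi)$, and the inclusion $\cS^\bullet(X)\subset\cL^\bullet(X)$ is an isomorphism on cohomology.

The result of this section is the following.

\begin{prop}\label{exact}
Let $\Psi$ be quasi-psh, and let $\mu$ be a measurable function which on each compact set satisfies $c(1+|\Psi|)^{-3}\leq\mu\leq C$ for some positive constants. Let $g$ be a form of degree $q\geq1$ with $\dbar g\in L^2_\loc(e^{-\Phi})$. Assume that $g$ is locally the weak limit in $L^2(\mu e^{-\Phi})$ of a sequence of sections $g_\nu$ of $\cL^q$, with $\dbar g_\nu$ bounded in $L^2(\mu e^{-\Phi})$. Then:

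(a) $g=h+\dbar w$ on $X$, with $h$ and $w$ in $L^2_\loc(e^{-\Phi})$.

(b) For any $\epsilon>0$ there is $g'\in\cL^q(X)$ with $\dbar g'=\dbar g$ and
$$
\int_X|g-g'|^2\mu e^{-\Phi}<\epsilon.
$$
If $\dbar g\in\cS^{q+1}(X)$, then $g'$ can be taken in $\cS^q(X)$.
\end{prop}

Since $e^\Phi/\mu$ is locally integrable, weak convergence in $L^2(\mu e^{-\Phi})$ implies convergence as currents. The proof needs three local lemmas. In these $B$ is a ball in $\CC^n$, $K\subset B$ is compact, the metrics are flat, and $\Phi$ and $\Psi$ are psh and negative near $\bar B$.

\begin{lma}\label{open}
There are $\eta>0$ and $C$ such that, for all functions $g$ with $g,\dbar g\in L^2(B,e^{-\Phi})$,
$$
\int_K|g|^2e^{-\Phi-\eta\Psi}\leq C\int_B(|g|^2+|\dbar g|^2)e^{-\Phi}.
$$
\end{lma}

\begin{proof}
Let $\sigma=(\sigma_1,\dots,\sigma_m)$ generate the coherent ideal $\cI(\Phi)$ near $\bar B$. The strong openness theorem, \cite{GZopen}, says that $|\sigma|^2e^{-p\Phi}$ is integrable on $B$ for some $p>1$. Small powers of $e^{-\Psi}$ are also integrable, so by H\"older's inequality there is $\gamma>0$ with
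\be\label{so}
\int_B|\sigma|^2e^{-\Phi-\gamma\Psi}<\infty.
\ee

We claim that there are $N$, $C$ and $\rho_0$ such that, if $x\in K$, $\rho\leq\rho_0$ and $H$ is a section of $\cI(\Phi)$ over $B(x,\rho)$, then
\be\label{div}
|H(x)|\leq C\rho^{-N}|\sigma(x)|\sup_{B(x,\rho)}|H|.
\ee
Let $\pi$ be a log resolution of the ideal $\cI(\Phi)$. Cover $\pi^{-1}(K)$ by compact parts of finitely many charts in which the pulled back ideal is generated by a monomial $y^\beta$. There $|y^\beta|\leq C|\sigma\circ\pi|$. Let $\pi(y^0)=x$. For a uniform $c>0$, the polydisc of radius $4c\rho$ about $y^0$ is mapped into $B(x,\rho)$. Take the circle about $y^0_j$ of radius $c\rho$ if $|y_j^0|\geq2c\rho$, and of radius $3c\rho$ otherwise. On the product of these circles $|y^\beta|\geq(c\rho)^{|\beta|}$. The maximum principle for the holomorphic function $H\circ\pi/y^\beta$ now gives \eqref{div}.

Normalize $g$ so that the integral on the right in the lemma is 1. Let $\{x_j\}$ be a maximal $\rho$-separated subset of $K$. The balls $B(x_j,\rho)$ cover $K$. The balls $B_j=B(x_j,3\rho)$ have bounded overlap, and lie in $B$ if $\rho_0$ is small. By \eqref{H}, $g=H_j+e_j$ on $B_j$, with $H_j$ holomorphic and
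$$
\sum_j\int_{B_j}|e_j|^2e^{-\Phi}\leq C\rho^2.
$$
Then $\int_{B_j}|H_j|^2e^{-\Phi}\leq C$. So $H_j$ is a section of $\cI(\Phi)$, and $|H_j|\leq C\rho^{-n}$ on $B(x_j,2\rho)$. By \eqref{div}, $|H_j|\leq C\rho^{-N-n}|\sigma|$ on $K\cap B(x_j,\rho)$. Summing and using \eqref{so} we get, for $t\geq0$,
$$
\int_{K\cap\{\Psi\leq-t\}}|g|^2e^{-\Phi}\leq C\rho^2+C\rho^{-2N-2n}e^{-\gamma t}.
$$
Put $\eta=\gamma/(2N+2n+2)$ and $\rho=\rho_0e^{-\eta t}$. The right hand side is then at most $Ce^{-2\eta t}$. The lemma follows if we multiply by $e^{\eta(t+1)}$ and sum over $t=0,1,2,\dots$.
\end{proof}

We will use weak limits with varying weights in the following way. Let $m_k\to m<\infty$ almost everywhere, with $0<c\leq m_k\leq Cm$, and let $\int|g_k|^2m_k$ be bounded. Then a subsequence of $g_k$ converges weakly in $L^2$ to some $g$, and along it
\be\label{W}
\int|g|^2m\leq\liminf\int|g_k|^2m_k,\qquad
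\int\langle g_k,h\rangle m_k\to\int\langle g,h\rangle m\quad\text{for }h\in L^2(m).
\ee
To see this, let $g\sqrt m$ be a weak limit of $g_k\sqrt{m_k}$ and use dominated convergence.

The next lemma is dual to Lemma \ref{open}.

\begin{lma}\label{gain}
There are $\eta>0$, $C$ and a compact set $K'\subset B$ with the following property. Any $g\in\cL^q(B)$, $q\geq1$, with support in $K$ can be written $g=h+\dbar w$, where $h$ and $w$ are supported in $K'$ and
$$
\int(|h|^2+|w|^2)e^{-\Phi}\leq C\int(|g|^2+|\dbar g|^2)e^{-\Phi+\eta\Psi}.
$$
\end{lma}

\begin{proof}
Adding a bounded smooth function to $\Phi$, we may assume that $i\ddbar\Phi\geq\omega$. Let $\Phi_k$ be smooth near $\bar B$ and decrease to $\Phi$, with $i\ddbar\Phi_k\geq\omega$. An index $k$ will refer to $L^2(B,e^{-\Phi_k})$. For $\alpha$ of positive degree in the domains of $\dbar$ and $\dbar^*_k$, the Morrey-Kohn-H\"ormander inequality, \cite{Hormander}, gives
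$$
\|\alpha\|_k^2+\|\bar\nabla\alpha\|_k^2\leq\|\dbar\alpha\|_k^2+\|\dbar_k^*\alpha\|_k^2,
$$
where $\bar\nabla\alpha$ consists of all $\bar z_j$-derivatives of all coefficients of $\alpha$. Let $N_k$ be the $\dbar$-Neumann operator and $T_k=\dbar^*_kN_k$, so that
\be\label{hom}
g=\dbar T_kg+T_k\dbar g.
\ee
Put $\alpha_k=N_kg$ and
$$
M_k=\langle g,\alpha_k\rangle_k=\|\dbar\alpha_k\|_k^2+\|T_kg\|_k^2\geq\|\alpha_k\|_k^2+\|\bar\nabla\alpha_k\|_k^2.
$$
Then $M_k\leq\int|g|^2e^{-\Phi}$, so $M:=\limsup M_k$ is finite. By \eqref{W}, a subsequence of $\alpha_k$ has a limit $\alpha$ with
$$
\int_B(|\alpha|^2+|\bar\nabla\alpha|^2)e^{-\Phi}\leq M=\int_K\langle g,\alpha\rangle e^{-\Phi}.
$$
Lemma \ref{open} applies to each coefficient of $\alpha$. Cauchy's inequality then gives
$$
M^2\leq CM\int|g|^2e^{-\Phi+\eta\Psi}.
$$
Hence $\limsup\|T_kg\|_k^2\leq C\int|g|^2e^{-\Phi+\eta\Psi}$. The same holds with $\dbar g$ in place of $g$. Taking weak limits in \eqref{hom} we get $g=h_0+\dbar w_0$ with the required estimate. Finally take a cutoff function $\theta$ equal to 1 near $K$, and put $w=\theta w_0$ and $h=\theta h_0-\dbar\theta\wedge w_0$.
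\end{proof}

The last lemma is a substitute for Friedrichs' lemma. Convolution cannot be used, since it does not preserve $L^2(e^{-\Phi})$.

\begin{lma}\label{dense}
Let $w\in\cL^p(B)$, $p\geq0$, have compact support. Then there are compactly supported $w_\nu\in\cS^p(B)$ such that $w_\nu\to w$ and $\dbar w_\nu\to\dbar w$ in $L^2(e^{-\Phi})$.
\end{lma}

\begin{proof}
Let $G^p$ be the closure, in the graph norm of $\dbar$, of the compactly supported forms in $\cS^p(B)$. It is stable under multiplication by test functions, and $\dbar G^{p-1}\subset G^p$. We use induction on $p$.

Let first $v$ be a closed form of degree $p$ in $L^2(B',e^{-\Phi})$, where $B'\subset B$ is a ball, and let $\theta\in C_c^\infty(B')$. Then $\theta v\in G^p$. If $p=0$ this holds because $v$ has coefficients in $\cI(\Phi)$. If $p>0$, write $v=\dbar e$ by \eqref{H}, and take $\theta'\in C^\infty_c(B')$ equal to 1 near the support of $\theta$. By induction $\theta'e\in G^{p-1}$, so $\theta v=\theta\dbar(\theta'e)\in G^p$.

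Now take a partition of unity $\theta_j$ near the support of $w$, subordinate to balls $B_j\subset B$ of radius $\rho$ with bounded overlap, and with $|d\theta_j|\leq C/\rho$. Solve $\dbar e_j=\dbar w$ on $B_j$ with the estimate \eqref{H}. By the first step
$$
w_\rho:=\sum\theta_j(w-e_j)\in G^p.
$$
The difference $w-w_\rho=\sum\theta_je_j$ has norm $O(\rho)$, and
$$
\dbar(w-w_\rho)=\dbar w+\sum\dbar\theta_j\wedge e_j
$$
has bounded norm. So $w_\rho\to w$ weakly for the graph norm. A closed subspace is weakly closed, so $w\in G^p$.
\end{proof}

We can now prove Proposition \ref{exact}. Take a locally finite partition of unity $\theta_j$ subordinate to small coordinate balls $B_j$. The lemmas apply on $B_j$, since a change of the metrics, or of $\Phi$ and $\Psi$ by smooth functions, gives equivalent norms. On $B_j$ we have $e^{\eta\Psi}\leq C\mu$. So by Lemma \ref{gain}
$$
\theta_jg_\nu=h_{j\nu}+\dbar w_{j\nu},
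$$
where, for fixed $j$, the forms $h_{j\nu}$ and $w_{j\nu}$ are bounded in $L^2(e^{-\Phi})$ and supported in a fixed compact subset of $B_j$. Weak limits give $\theta_jg=h_j+\dbar w_j$. Thus (a) holds with $h=\sum h_j$ and $w=\sum w_j$.

The forms $w_{j\nu}$ are sections of $\cL^{q-1}$, and along a subsequence $\dbar w_{j\nu}\to\dbar w_j$ weakly in $L^2(\mu e^{-\Phi})$. By Mazur's lemma there is a convex combination $w_j'$ of them such that $\dbar(w_j-w_j')$ has as small a norm in that space as we wish. If these norms have a small sum, $g'=h+\sum\dbar w_j'$ satisfies the first part of (b).

Suppose finally that $\dbar g\in\cS^{q+1}(X)$. Since $\cS^\bullet(X)$ and $\cL^\bullet(X)$ have the same cohomology, $g'=g_0+\dbar v$ with $g_0\in\cS^q(X)$ and $v\in\cL^{q-1}(X)$. Approximate $\theta_jv$ by compactly supported $v_j\in\cS^{q-1}(B_j)$ as in Lemma \ref{dense}. Since $\mu$ is locally bounded, $g_0+\sum\dbar v_j$ can be made arbitrarily close to $g'$ in $L^2(\mu e^{-\Phi})$. This completes the proof.

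\section{$\dbar$-closed forms}

From now on $\omega$ is K\"ahler. For a Hermitian $(1,1)$-form $\theta$ with values in ${\rm End}\,E$, we write $\theta\geq_q0$ if the operator $[\theta,\Lambda_\omega]$ is nonnegative on forms of degree $q+1$. For scalar $\theta$ this says that $\theta\wedge\omega^q\geq0$, or that any sum of $q+1$ eigenvalues of $\theta$ is nonnegative. We assume that
\be\label{X}
X\text{ has a smooth exhaustion function }\xi\text{ with }i\ddbar\xi\wedge\omega^q\geq0.
\ee
This holds if $X$ is compact or weakly pseudoconvex.

The weight in the estimate is described by a smooth function $J$ on an interval $(x_0,\infty)$, $x_0\geq-\infty$, such that
\be\label{J}
J,\ J',\ J''>0,\qquad JJ''<(J')^2,\qquad A:=\lim_{x\to\infty}J'(x)<\infty.
\ee
This is the condition of Guan and Zhou, \cite{GZ}, written for a second primitive of their weight. We put $\tau=J/J'$. Then $0<\tau'<1$ and $\tau(x)\to\infty$ as $x\to\infty$.

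Let $\Phi$ and $\Psi$ be quasi-psh, let $a$ be a constant with $0\leq a\leq\inf\tau$, and put
$$
\psi=\Psi-a\Phi.
$$
We assume that the essential supremum of $\psi$ on each compact set is less than $-x_0$. The main case is $a=0$. Let $\Theta$ be $i$ times the curvature of $E$, and $\Theta_\Phi=\Theta+i\ddbar\Phi$. In pointwise inequalities, $i\ddbar\Phi$ and $i\ddbar\psi$ stand for the absolutely continuous parts of these currents. An inequality for the currents implies the same inequality for these parts.

The object to be extended is a form $f\in L^2_\loc$ of degree $q$ with $\dbar f\in L^2_\loc(e^{-\Phi})$, considered modulo $\cL^q$. We assume that $|f|^2e^{-\Phi}$ is integrable on $K\cap\{\psi>-t\}$ for all compact $K$ and all $t$. As in \cite{QZZ}, its norm on the polar set of $\psi$ is measured by
$$
R(f)=\sup_K\,\limsup_{t\to\infty}\int_{K\cap\{t<-\psi<t+1\}}|f|^2e^{-\Phi}.
$$

\begin{thm}\label{main}
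In this setting, assume that $J''(x)$ is nonincreasing for large $x$, that
\be\label{curv}
\Theta_\Phi\geq_q0\quad\text{and}\quad\tau(-\psi)\Theta_\Phi+i\ddbar\psi\geq_q0
\ee
almost everywhere, and that $R(f)<\infty$.

(a) For any $\epsilon>0$ there is a $\dbar$-closed form $U$ on $X$ with $U-f\in\cL^q(X)$ and
\be\label{est}
\int_X|U|^2J''(-\psi)e^{-\Phi}\leq A\,R(f)+\epsilon.
\ee
If $\dbar f\in\cS^{q+1}(X)$, we can take $U-f\in\cS^q(X)$. Then $U$ is smooth if $f$ is smooth.

(b) There is a $\dbar$-closed form $U$ which satisfies \eqref{est} with $\epsilon=0$, such that $U-f=h+\dbar w$ with $h,w\in L^2_\loc(e^{-\Phi})$. It is a weak limit, for the norm in \eqref{est}, of forms as in (a).
\end{thm}

To compare with \cite[Theorem 1.2]{QZZ}, let $E$ be a line bundle and $\phi=\Phi-\psi$ be quasi-psh, and let $J''\geq ce^{-x}$ for large $x$. The curvature hypotheses there are that the currents $\Theta_\Phi$ and $a\Theta_\Phi+i\ddbar\psi$ are positive, which implies \eqref{curv}. If $f$ is a smooth representative of a class in $H^q(X,K_X\otimes E\otimes\cI(\phi)/\cI(\Phi))$, the form in (b) lifts this class to $H^q(X,K_X\otimes E\otimes\cI(\phi))$. When $X$ is holomorphically convex the groups are Hausdorff, so by one more weak limit we may replace $R(f)$ by its infimum over all representatives. This is the statement in \cite{QZZ} for $q\geq1$.

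The proof starts from an approximate solution, as in \cite{CDM}. Let $b\geq0$ be smooth, with compact support in $(0,1)$ and integral 1. For large $t$ put
$$
\chi(x)=\int_{-\infty}^{x-t}b,\qquad \ell(x)=x-\int_{-\infty}^x\chi,\qquad W=\ell(-\psi).
$$
Thus $W=-\psi$ where $-\psi\leq t$, and $t\leq W\leq\min(-\psi,t+1)$ elsewhere. The next lemma is proved in Section \ref{proofbasic}. It does not use the monotonicity of $J''$.

\begin{lma}\label{basic}{\bf (The basic estimate)}
Let $\Omega\Subset X$ be open and $\epsilon>0$. One can choose $b$ so that for all large $t$ there is a form $v$ on $\Omega$ with
$$
\int_\Omega|v|^2J''(W)e^{-\Phi}\leq A\,R(f)+\epsilon,\qquad
\int_\Omega|\dbar(\chi(-\psi)f-v)|^2e^{-\Phi}\leq\epsilon.
$$
\end{lma}

The weight $J''$ may decay too fast for Proposition \ref{exact} to apply, so we perturb it.

\begin{lma}\label{pert}
There are positive constants $c$, $C$ and $x_2>x_0$ with the following property. Let $\kappa(x)=cx^{-3}$ for $x\geq x_2$, and $\kappa(x)=0$ otherwise. For all small $\epsilon>0$ there is a function $J_\epsilon$ satisfying \eqref{J} such that
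$$
J_\epsilon/J_\epsilon'\geq\tau,\qquad J_\epsilon''\geq J''+\epsilon\kappa,\qquad J_\epsilon'(\infty)\leq A+C\epsilon.
$$
\end{lma}

\begin{proof}
Since $J''$ is integrable and monotone near infinity, $xJ''\to0$. Moreover $J\sim Ax$. So we can choose $x_2>x_1>\max(x_0,0)$ with $J\geq1$ and $JJ''\leq(J')^2/2$ on $[x_2,\infty)$. Let $\sigma>0$ be smooth and nonincreasing, constant for $x\leq x_1$ and equal to $J^{-2}$ for $x\geq x_2$. Put $G=(1+\epsilon\sigma)J$. Then $G'/G\leq J'/J$.

For $x\leq x_1$, $G$ is a constant multiple of $J$, and on $[x_1,x_2]$ it differs from $J$ by $O(\epsilon)$ in $C^2$. For $x\geq x_2$,
$$
G'=(1-\epsilon J^{-2})J',\qquad G''=(1-\epsilon J^{-2})J''+2\epsilon(J')^2J^{-3},
$$
so there $GG''/(G')^2\leq1/2+O(\epsilon)$. Hence $G$ satisfies \eqref{J} for small $\epsilon$, with $G'(\infty)=A$. Moreover $G''\geq(1-C_1\epsilon)J''+\epsilon\kappa$ for suitable $C_1$ and $c$. Take $J_\epsilon=G/(1-C_1\epsilon)$.
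\end{proof}

We now prove the theorem. Fix a small $\epsilon$ and put $\mu=(J''+\epsilon\kappa)(-\psi)$. On a compact set, $-\psi$ is bounded below by a constant larger than $x_0$, and above by $|\Psi|+C$. So $\mu$ is a weight as in Proposition \ref{exact}. The function $J''+\epsilon\kappa$ is integrable and nonincreasing near infinity. Summing over the sets where $t<-\psi<t+1$, we see from $R(f)<\infty$ that $f\in L^2_\loc(\mu e^{-\Phi})$. We also see that $\mu\leq J_\epsilon''(W)$ when $t$ is large.

Condition \eqref{curv} persists when $\tau$ is increased, so Lemma \ref{basic} applies to $J_\epsilon$. Use it on domains $\Omega_\nu$ increasing to $X$, with errors $1/\nu$ and with $t_\nu\to\infty$. We get functions $\chi_\nu$ and forms $v_\nu$ with
$$
\int_{\Omega_\nu}|v_\nu|^2\mu e^{-\Phi}\leq(A+C\epsilon)R(f)+1/\nu.
$$
Extend $v_\nu$ by zero, and let $V$ be a weak limit of a subsequence of $-v_\nu$ in $L^2(X,\mu e^{-\Phi})$. Put
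$$
g_\nu=(\chi_\nu(-\psi)-1)f-v_\nu.
$$
The first term vanishes where $\psi\leq-t_\nu-1$, and for each $\nu$ the weight $J_\epsilon''(W)$ is bounded below on $\Omega_\nu$. Hence $g_\nu\in L^2(\Omega_\nu,e^{-\Phi})$. By the lemma, $\dbar g_\nu\to-\dbar f$ in $L^2_\loc(e^{-\Phi})$. By dominated convergence $\chi_\nu(-\psi)f\to0$ in $L^2_\loc(\mu e^{-\Phi})$, so locally $g_\nu$ tends weakly to $g:=V-f$. Thus $\dbar g=-\dbar f$, and $g$ satisfies the hypotheses of Proposition \ref{exact}.

Take $g'$ from part (b) of the proposition and put $U_\epsilon=f+g'$. This form is closed, and as close to $V$ as we wish. So we can arrange that
\be\label{two}
\int_X|U_\epsilon|^2J''(-\psi)e^{-\Phi}+\epsilon\int_X|U_\epsilon|^2\kappa(-\psi)e^{-\Phi}\leq A\,R(f)+C'\epsilon,
\ee
with $C'$ independent of $\epsilon$. This proves (a), including the statement about $\cS^q$.

If the first integral in \eqref{two} is at most $AR(f)$ for some $\epsilon$, then (b) holds with $U=U_\epsilon$ and $w=0$. If not, the second integral is at most $C'$ for all small $\epsilon$. Then the forms $U_\epsilon$ are bounded in $L^2(\mu_1e^{-\Phi})$, where $\mu_1=(J''+\kappa)(-\psi)$. Let $U$ be a weak limit as $\epsilon\to0$. It is closed and satisfies \eqref{est} with $\epsilon=0$. Proposition \ref{exact}(a), with the weight $\mu_1$ and the sequence $U_\epsilon-f$, shows that $U-f=h+\dbar w$. This proves (b).

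\subsection{Proof of the basic estimate}\label{proofbasic}
We use the twisted inequality of \cite{OT}, with the optimal twist of B\l ocki, \cite{Blocki}, and Guan and Zhou, \cite{GZ}. Partial positivity depends on $\omega$, so we cannot pass to complete metrics outside the poles of the weights. Instead we smooth the weights completely, and treat the loss of positivity by the method of \cite{Dem82}. We quote two results.

The first is Demailly's regularization theorem, \cite[Th\'eor\`eme 9.1]{Dem82}. Near a compact set in a K\"ahler manifold, a quasi-psh function $\varphi$ is the decreasing limit of smooth functions $\varphi_k$ with $i\ddbar\varphi_k\geq\gamma_k$. Here the $\gamma_k$ are continuous forms, $\gamma_k\geq-C\omega$ with $C$ independent of $k$, and $\gamma_k$ tends almost everywhere to the absolutely continuous part of $i\ddbar\varphi$.

For the second, we enlarge $\Omega$ to a smoothly bounded sublevel set of $\xi$. Let $\varphi$ be smooth on $\bar\Omega$, and let $\alpha$ be a closed form of degree $q+1$ in the domain of $\dbar^*_\varphi$. (This domain does not depend on $\varphi$.) Then
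\be\label{BK}
\int_\Omega\langle[\Theta+i\ddbar\varphi,\Lambda_\omega]\alpha,\alpha\rangle e^{-\varphi}\leq\int_\Omega|\dbar^*_\varphi\alpha|^2e^{-\varphi}.
\ee
This follows from the Bochner-Kodaira identity with boundary, \cite{Siu}, and the density of smooth forms in the graph norm, \cite{Hormander}. The boundary term is the integral of $\langle[i\ddbar\xi,\Lambda_\omega]\alpha,\alpha\rangle$ against a positive measure, so it is nonnegative by \eqref{X}.

\bigskip

Choose $b\leq1+\epsilon$, and fix $t$ so large that $\tau(t)\geq1$. For $t\leq x\leq t+1$ we have $x-\ell(x)\leq\chi(x)$. Since $\tau'<1$,
$$
\tau(\ell(x))\geq\tau(x)-\chi(x)\geq(1-\chi(x))\tau(x).
$$
For other $x$ the inequality between the outer terms is trivial. So \eqref{curv} gives
\be\label{pos}
\tau(W)\Theta_\Phi+(1-\chi(-\psi))\,i\ddbar\psi\geq_q0\quad\text{almost everywhere.}
\ee

Let $\Phi_k$ and $\Psi_l$ be regularizations of $\Phi$ and $\Psi$, and put $\psi_k=\Psi_{l(k)}-a\Phi_k$. Let $c_0<-x_0$ be larger than the essential supremum of $\psi$ near $\bar\Omega$. We claim that if $l(k)\geq k$ grows fast enough, then $\psi_k\leq c_0$ on $\bar\Omega$ and
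\be\label{shell}
\int_\Omega\chi'(-\psi_k)|f|^2e^{-\Phi_k}\to\int_\Omega\chi'(-\psi)|f|^2e^{-\Phi}.
\ee
Indeed, for fixed $k$ the functions $\Psi_l-a\Phi_k$ decrease to the quasi-psh function $\Psi-a\Phi_k\leq\psi$. The first claim follows by compactness. For the second, let $l\to\infty$ and then $k\to\infty$, and use dominated convergence twice. In the second limit the integrands vanish where $\psi\leq-t-1$, because $\Psi-a\Phi_k\leq\psi$, and elsewhere they are at most $(1+\epsilon)|f|^2e^{-\Phi}$.

Write $\chi_k=\chi(-\psi_k)$, $\chi_k'=\chi'(-\psi_k)$ and $W_k=\ell(-\psi_k)$. The $W_k$ take values in a fixed compact part of $(x_0,\infty)$, and tend to $W$ almost everywhere. Put
$$
\theta_k=\tau(W_k)(\Theta+i\ddbar\Phi_k)+(1-\chi_k)\,i\ddbar\psi_k.
$$
The coefficients of $i\ddbar\Phi_k$ and $i\ddbar\Psi_{l(k)}$ in $\theta_k$ are $\tau(W_k)-a(1-\chi_k)$ and $1-\chi_k$. Both are nonnegative and bounded. By the regularization theorem and \eqref{pos}, we therefore have $[\theta_k,\Lambda_\omega]\geq-\lambda_k$ in degree $q+1$, where the functions $\lambda_k\geq0$ are uniformly bounded and tend to zero almost everywhere.

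Let $m_k=J'(W_k)e^{-\Phi_k}$. Norms, scalar products and $\dbar^*$ now refer to $L^2(\Omega,m_k)$, and $J$, $\tau$ and their derivatives are evaluated at $W_k$. We apply \eqref{BK} with $e^{-\varphi}=Je^{-\Phi_k}=\tau m_k$. Since $(\log J)'=1/\tau$,
$$
\tau(\Theta+i\ddbar\varphi)=\theta_k+\chi_k'\,i\partial\psi_k\wedge\dbar\psi_k+\frac{\tau'}{\tau}\,i\partial W_k\wedge\dbar W_k.
$$
Let $\beta=(\dbar W_k\wedge)^*\alpha$. The last term contributes $(\tau'/\tau)|\beta|^2m_k$ to the integrand on the left in \eqref{BK}. On the right we have
$$
\tau|\dbar^*_\varphi\alpha|^2=\tau\Big|\dbar^*\alpha-\frac{\tau'}\tau\beta\Big|^2\leq\frac\tau{1-\tau'}|\dbar^*\alpha|^2+\frac{\tau'}\tau|\beta|^2,
$$
and $\tau/(1-\tau')=J'/J''$. The terms with $\beta$ cancel, and we are left with
$$
\int_\Omega\chi_k'|(\dbar\psi_k\wedge)^*\alpha|^2m_k\leq\int_\Omega\Big(\frac{J'}{J''}|\dbar^*\alpha|^2+\lambda_k|\alpha|^2\Big)m_k.
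$$
Let $F_k=\dbar(\chi_kf)=-\chi_k'\dbar\psi_k\wedge f+\chi_k\dbar f$. By Cauchy's inequality, for closed $\alpha$ in the domain of $\dbar^*$,
$$
|\langle F_k,\alpha\rangle|^2\leq M_k\int_\Omega\Big(\frac{J'}{J''}|\dbar^*\alpha|^2+\lambda_k|\alpha|^2+\epsilon|\alpha|^2\Big)m_k,
$$
where
$$
M_k=\int_\Omega\big(\chi_k'|f|^2+\epsilon^{-1}\chi_k^2|\dbar f|^2\big)m_k.
$$
By the Hahn-Banach theorem there are $v_k$, $y_k$ and $e_k$ with
$$
\int_\Omega|v_k|^2J''(W_k)e^{-\Phi_k}+\|y_k\|^2+\epsilon^{-1}\|e_k\|^2\leq M_k
$$
and $\langle F_k,\alpha\rangle=\langle v_k,\dbar^*\alpha\rangle+\langle\sqrt{\lambda_k}\,y_k+e_k,\alpha\rangle$ for all such $\alpha$. Let $P_k$ be the orthogonal projection onto closed forms. Since $F_k$ is closed and $\dbar^*$ vanishes on the kernel of $P_k$,
\be\label{sol}
F_k=\dbar v_k+z_k+P_ke_k,\qquad z_k:=P_k(\sqrt{\lambda_k}\,y_k).
\ee
By \eqref{shell} and $J'\leq A$,
$$
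\limsup M_k\leq M:=A(1+\epsilon)\int_{\Omega\cap\{t<-\psi<t+1\}}|f|^2e^{-\Phi}+\frac A\epsilon\int_{\Omega\cap\{\psi<-t\}}|\dbar f|^2e^{-\Phi}.
$$

Let $m=J'(W)e^{-\Phi}$, and take weak limits $v$, $z$ and $e$ of $v_k$, $z_k$ and $P_ke_k$ as in \eqref{W}. The form $z$ is closed and lies in $L^2(m)\subset L^2(m_k)$, so $P_kz=z$. Hence
$$
\int_\Omega|z|^2m=\lim\langle z_k,z\rangle=\lim\langle y_k,\sqrt{\lambda_k}\,z\rangle=0,
$$
because $\int\lambda_k|z|^2m\to0$ by dominated convergence. So \eqref{sol} gives $\dbar(\chi(-\psi)f-v)=e$, with
$$
\int_\Omega|v|^2J''(W)e^{-\Phi}\leq M,\qquad\int_\Omega|e|^2J'(W)e^{-\Phi}\leq\epsilon M.
$$
For large $t$ we have $M\leq A(1+\epsilon)R(f)+\epsilon$ and $J'(W)\geq J'(-c_0)>0$. Since $c_0$ depends only on $\Omega$ and $\epsilon$ is arbitrary, Lemma \ref{basic} follows.

\section{Forms on a submanifold}

Let $(X,\omega)$ be a K\"ahler manifold satisfying \eqref{X}. Let $S$ be a holomorphic vector bundle of rank $r$ with a smooth metric. Let $s$ be a holomorphic section of $S$, transverse to zero, with $|s|<1$, and put $Y=s^{-1}(0)$. Let $L$ be a line bundle with a metric $\phi$ whose local weights are quasi-psh, and not identically $-\infty$ on any component of $Y$. Put
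$$
\psi=r\log|s|^2,\qquad\Theta_0=i\ddbar\phi+\Theta_{\det S}+i\ddbar\psi.
$$
An $(n,q)$-form $U$ with values in $E=L\otimes\det S$ can be viewed as a $(0,q)$-form with values in $K_X\otimes E$. We say that $U$ {\it extends} the $L$-valued $(n-r,q)$-form $u$ on $Y$ if its pullback to $Y$ is $\Lambda^rds\wedge u$.

\begin{thm}\label{sub}
Let $0<\delta\leq\infty$, and assume that on $X\setminus Y$, in the sense of currents,
$$
\Theta_0\wedge\omega^q\geq0,\qquad(\delta^{-1}\Theta_0+i\ddbar\psi)\wedge\omega^q\geq0.
$$
Let $u$ be a $\dbar$-closed $L$-valued $(n-r,q)$-form on $Y$ with coefficients in $\cI(\phi|_Y)\cdot C^\infty$, and with $\int_Y|u|^2e^{-\phi}<\infty$. Then, for any $\epsilon>0$, $u$ has a smooth $\dbar$-closed extension $U$ to $X$ with
\be\label{subest}
\int_X|U|^2e^{-\phi}\leq\frac{(2\pi)^r}{r!}\Big(1+\frac1\delta\Big)\int_Y|u|^2e^{-\phi}+\epsilon.
\ee
If $\phi$ is smooth, we can take $\epsilon=0$.
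\end{thm}

If $e^{-\phi}$ is locally integrable on $Y$, the condition on the coefficients just says that $u$ is smooth. If $r=1$, the curvature hypotheses are exactly \eqref{B}. If moreover $|s|^2\leq e^{-1/\delta}$, we may multiply $s$ by any positive constant less than $e^{1/(2\delta)}$. So \cite[Theorem 3.1]{Berndtsson} holds, also for singular metrics, with any constant larger than
\be\label{C0}
2\pi(1+1/\delta)e^{-1/\delta},
\ee
and in particular with $C_0=2\pi$.

To apply Theorem \ref{main}, fix a smooth metric $\phi_0$ on $L$ and put $\Phi=\phi-\phi_0+\psi$, $\Psi=\psi$ and $a=0$. Then $\Theta_\Phi=\Theta_0$. Since $|s|^{-2r}$ is not integrable, all forms in $\cS^q$ vanish at the points of $Y$. We need a preliminary extension, which is constructed in Section \ref{prelim}.

\begin{lma}\label{lift}
The form $u$ has a smooth extension $f$, with $|f|^2e^{-\phi}$ locally integrable, such that $\dbar f\in\cS^{q+1}(X)$ and
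$$
R(f)\leq\frac{(2\pi)^r}{r!}\int_Y|u|^2e^{-\phi}.
$$
\end{lma}

Now take, for $x>0$,
$$
J(x)=e^{-x}+(1+1/\delta)x+1/\delta^2-1.
$$
Then $J,J'>0$, $J''=e^{-x}$ and $A=1+1/\delta$. The function $e^x(J')^2-J$ vanishes at 0 and has derivative $e^x(J')^2+J'>0$, so \eqref{J} holds. Since $\tau$ is increasing, $\tau>1/\delta$, so \eqref{curv} holds too. Theorem \ref{main}(a) gives a closed form $U$ with $U-f\in\cS^q(X)$ which satisfies \eqref{subest}. It is smooth and extends $u$.

Let next $\phi$ be smooth. Here we use a minimal solution, as in \cite{Berndtsson}. Let $\mathcal A$ be the affine space of closed forms of finite norm in $f+\cS^q(X)$. We may assume that no element of $\mathcal A$ satisfies \eqref{subest} with $\epsilon=0$. Then the form $U$ of Theorem \ref{main}(b) is the element of minimal norm in the closure of $\mathcal A$. So it is orthogonal to $\dbar$ of any test form supported outside $Y$. Since $U\in L^2_\loc$, the cutoff functions of \cite[Lemma 2.2]{Berndtsson}, used locally for a hypersurface containing $Y$, show that $\dbar^*U=0$ across $Y$ as well. Hence $U$ is harmonic, and so smooth.

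It remains to see that the smooth form $U-f=h+\dbar w$ pulls back to zero on $Y$. Take local coordinates $(z',z'')$ with $Y=\{z'=0\}$, and view $U-f$ as a $(0,q)$-form. Let $\beta$ be a test form of bidegree $(n-r,n-r-q)$ in $z''$. Let $\theta$ be a test function in the unit ball of $\CC^r$ with integral 1, and put $\beta_\rho=\rho^{-2r}\theta(z'/\rho)\,dV(z')\wedge\beta$. Since $dV(z')$ has top degree in $z'$, both $\beta_\rho$ and $\dbar\beta_\rho$ are $O(\rho^{-2r})$. By Cauchy's inequality
$$
\Big|\int(U-f)\wedge\beta_\rho\Big|^2\leq C\int_{{\rm supp}\,\beta_\rho}(|h|^2+|w|^2)|z'|^{-2r}\to0
$$
as $\rho\to0$. Thus $\int_Y(U-f)\wedge\beta=0$ for all $\beta$, which proves Theorem \ref{sub}.

\subsection{The preliminary extension}\label{prelim}
We prove Lemma \ref{lift}. The ideal $\cI'$ below is a variant of Guenancia's analytic adjoint ideal, \cite{Guenancia}. The limit formula \eqref{limit} is a form of the generalized Siu lemma of Zhou and Zhu, \cite{ZZSiu}, whose proof also rests on strong openness and local extension.

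Near a point of $Y$, use coordinates $(z',z'')$ where $z'$ are the components of $s$ in a holomorphic frame. In questions of integrability we may assume that $\phi$ is psh and negative. For a small ball $B''\subset Y$ about the point put
$$
D_l=\{|z'|<2^{-l}\}\times B'',\qquad N_l(H,p)=4^{rl}\int_{D_l}|H|^2e^{-p\phi}.
$$
By H\"older's inequality, $\log N_l(H,p)$ is convex in $p$. At points of $Y$, let $\cI'$ consist of the holomorphic germs $H$ such that $N_l(H,p)$ stays bounded as $l\to\infty$, for some $p>1$ and some $B''$. Outside $Y$ let $\cI'=\cI(\Phi)$. This defines an ideal sheaf contained in $\cI(\phi)$, and by strong openness it contains $\cI(\Phi)$. We claim that restriction to $Y$ gives an exact sequence
\be\label{seq}
0\to\cI(\Phi)\to\cI'\to\cI(\phi|_Y)\to0.
\ee

If $H\in\cI'$, then $H|_Y\in\cI(\phi|_Y)$, by Fatou's lemma and the upper semicontinuity of $\phi$. If moreover $H|_Y=0$, then $N_l(H,0)=O(4^{-l})$. By convexity $N_l(H,1)$ then decays geometrically, so $H\in\cI(\Phi)$.

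For surjectivity, let $G\in\cI(\phi|_Y)$. By strong openness, $\int_{B''}|G|^2e^{-p\phi}<\infty$ for some $p>1$ and some $B''$. Rescale $z'$ so that $\phi$ is defined on $D_0$. The extension theorem for holomorphic functions, in the form given in \cite{Dem00}, says that for any psh $\varphi$ on $D_0$ there is an extension $H$ of $G$ with
$$
\int_{D_0}\frac{|H|^2e^{-\varphi}}{|z'|^{2r}(1-\log|z'|)^2}\leq C_r\int_{B''}|G|^2e^{-\varphi}.
$$
After dilations in $z'$, this gives extensions $H_j$ of $G$ to $D_j$ with
$$
N_l(H_j,p)\leq C(1+l-j)^2,\qquad l\geq j.
$$
The difference $d_j=H_{j-1}-H_j$ satisfies the same estimate and vanishes on $Y$. Expanding it in homogeneous polynomials in $z'$ we get
$$
N_l(d_j,0)\leq4^{j-l}N_j(d_j,0)\leq C4^{j-l}.
$$
So for $1<p'<p$, by convexity,
$$
N_l(d_j,p')\leq C(1+l-j)^2\,4^{(j-l)(1-p'/p)}.
$$
On $D_l$ we have $H_0=H_l+d_1+\dots+d_l$, so the triangle inequality shows that $N_l(H_0,p')$ is bounded. Thus $H_0\in\cI'$, and \eqref{seq} is exact.

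Let $\cS_1^\bullet$ be the complex of forms with coefficients in $\cI'\cdot C^\infty$, and $\cS_Y^\bullet$ the complex of forms on $Y$ with coefficients in $\cI(\phi|_Y)\cdot C^\infty$. By flatness and \eqref{seq}, pullback is a morphism $\cS_1^\bullet/\cS^\bullet\to\cS_Y^\bullet$ between two fine resolutions of the same sheaf. So there is $f\in\cS_1^q(X)$ with $\dbar f\in\cS^{q+1}(X)$ which extends $u-\dbar v$, for some $v\in\cS_Y^{q-1}(Y)$. By \eqref{seq} and a partition of unity, $v$ has an extension in $\cS_1^{q-1}(X)$. Adding $\dbar$ of this extension to $f$, we may assume that $f$ extends $u$.

Next we remove the normal part of $f$. Along $Y$, the orthogonal projection of $f$ onto the kernel of the pullback is locally of the form $\sum_{j\leq r}d\bar z_j'\wedge\beta_j$, with $\beta_j\in\cS_1^{q-1}$. Patch the forms $\sum\bar z_j'\beta_j$ with a partition of unity, and subtract $\dbar$ of the result from $f$. This changes neither $\dbar f$ nor the pullback of $f$, and afterwards $|f|=|\Lambda^rds|\,|u|$ at all points of $Y$.

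The lemma now follows from the formula
\be\label{limit}
\lim_{t\to\infty}\int_{\{t<-\psi<t+1\}}\theta\,\frac{|f|^2e^{-\phi}}{|s|^{2r}}=\frac{(2\pi)^r}{r!}\int_Y\theta\,\frac{|f|^2e^{-\phi}}{|\Lambda^rds|^2},
\ee
for continuous $\theta$ of compact support. To prove it we may assume that the support is small, and substitute $z'=\rho\zeta$ with $\rho=e^{-t/(2r)}$. Then $\zeta$ stays in a fixed compact subset of $\CC^r\setminus\{0\}$. By upper semicontinuity and the submean value inequality, $\phi(\rho\zeta,z'')\to\phi(0,z'')$ in $L^1_\loc(d\zeta)$ whenever the limit is finite, that is, for almost all $z''$. So the integrands converge in measure. By the definition of $\cI'$, and since $f$ is locally bounded, they are bounded in $L^p$ for some $p>1$. We can therefore pass to the limit under the integral sign. This gives \eqref{limit}, since with our normalization the integral of $|\zeta|^{-2r}$ over $e^{-1}<|\zeta|^{2r}<1$ is $(2\pi)^r/r!$.

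\subsection{Two examples}
We first show that the constant in \eqref{subest} cannot be lowered, for any $q$, $r$ and $\delta$. Let $X=\CC^r\times T$, where $T$ is a flat torus of dimension $q$ with coordinates $w$. Let $S$ be trivial with the metric $e^{-G}$, where
$$
G=\frac1k\log(1+|z|^{2k}).
$$
Take $s=z$, $\phi=\delta rG$ and $u=dw\wedge d\bar w$, of bidegree $(q,q)$. Then $\Theta_0\geq0$ and
$$
\delta^{-1}\Theta_0+i\ddbar\psi=r(1+1/\delta)\,i\ddbar\log|z|^2\geq0.
$$
If $U$ is a closed extension of $u$, the mean over $T$ of its coefficient of $dz\wedge dw\wedge d\bar w$ is an entire function equal to 1 at the origin. Since $G$ is radial,
$$
\int_X|U|^2e^{-\phi}\geq\int_{\CC^r}e^{-(1+\delta)rG}\cdot\int_Y|u|^2.
$$
As $k\to\infty$, the first factor tends to $(1+1/\delta)(2\pi)^r/r!$. For $\delta=\infty$, use the unit ball instead of $\CC^r$, with $G=\phi=0$.

If $r=1$ and $\delta$ is an integer, the example extends to $\mathbb P^1\times T$, with $S=\mathcal O(1)$ and $L=\mathcal O(\delta)$. Multiplying $s$ by $e^{-1/(2\delta)}$, we see that \eqref{C0} is sharp for compact manifolds. Letting $\delta\to\infty$ shows that $2\pi$ is the best absolute constant in Berndtsson's theorem.

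\bigskip

The second example shows that in Theorem \ref{sub} it is not enough that $u$ is smooth and has finite norm.

\begin{prop}
Let $X$ be a small ball about $0$ in $\CC^3_z\times\CC_t$ and $Y=\{t=0\}$. There are a psh function $\phi$ on $X$ and a smooth $\dbar$-closed $(3,2)$-form $u$ on $Y$, with $\int_Y|u|^2e^{-\phi}<\infty$, such that no smooth extension of $u$ is in $L^2(e^{-\phi})$ near $0$.
\end{prop}

\begin{proof}
Let $e_j$ be the standard basis of $\CC^3$ and $\zeta=e^{2\pi i/3}$. Put
$$
p_1=e_1+te_2,\quad p_2=e_2,\quad p_3=e_3,\quad p_{4+k}=(1,\zeta^k,\zeta^{2k}),\quad k=0,1,2.
$$
All minors of the matrix $(\zeta^{jk})$ are nonzero. So for $t=0$, and hence for small $t$, no three of the six points in $\mathbb P^2$ are collinear. Nor do all six lie on a conic, since $c_0z_2z_3+c_1z_1z_2+c_2z_1z_3$ takes the value $c_0+c_1\zeta^k+c_2\zeta^{2k}$ at $p_{4+k}$. Let $Q_j(z,t)$, holomorphic in $t$, define the conic through the five points other than $p_j$. These conics are smooth and distinct. By B\'ezout's theorem, any two of them meet only in four of the six points, and transversally. Put
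$$
\phi=\frac25\sum_{j=1}^6\log|Q_j|^2,\qquad P=z_1\bar z_2-z_2\bar z_3,\qquad u=P\,dz\wedge d\bar z_2\wedge d\bar z_3.
$$
Then $\dbar u=0$, and $P$ vanishes on the six lines $\CC p_j$ in $Y$.

On $Y$ the function $|P|^2e^{-\phi}$ is homogeneous of degree $4-48/5>-6$, so it is enough to check its integrability away from the origin. Outside the six lines at most one $Q_j$ vanishes, and $|Q_j|^{-4/5}$ is integrable. Near one of the lines, blow it up. Along the exceptional divisor $|P|^2$ and the real Jacobian each vanish to order at least 2, and $e^{-\phi}$ has a pole of order 4. The strict transforms of the five quadrics through the line are disjoint. Hence $u$ has finite norm.

Suppose that $\tilde P$ is a smooth extension of $P$ in $L^2(e^{-\phi})$ near 0. Five of the $Q_i$ vanish on the smooth surface $\{(z,t):z\in\CC p_j(t)\}$, so $e^{-\phi}\geq c\,d^{-4}$, where $d$ is the distance to this surface. Since $d^{-4}$ is not integrable, $\tilde P$ vanishes on the surface. Therefore
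$$
H_t(v):=\sum\frac{\partial^2\tilde P}{\partial z_j\partial\bar z_k}(0,t)\,v_j\bar v_k
$$
vanishes at $p_1,\dots,p_6$. The vectors $p_4,p_5,p_6$ are orthogonal and of equal length, so $H_t$ has trace zero. Since $H_t(e_2)=H_t(e_3)=0$, also $H_t(e_1)=0$. For real $t\neq0$, the equation $H_t(e_1+te_2)=0$ now says that
$$
\Big(\frac{\partial^2\tilde P}{\partial z_1\partial\bar z_2}+\frac{\partial^2\tilde P}{\partial z_2\partial\bar z_1}\Big)(0,t)=0.
$$
At $t=0$ the left hand side equals 1, which contradicts its continuity.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2}, \ #3.}

\begin{thebibliography}{9999}

\bibitem{Berndtsson}\listing{Berndtsson, B}{$L^2$-extension of $\dbar$-closed forms}{Illinois J. Math. 56 (2012), 21--31; arXiv:1104.4620}

\bibitem{Blocki}\listing{B\l ocki, Z}{Suita conjecture and the Ohsawa-Takegoshi extension theorem}{Invent. Math. 193 (2013), 149--158}

\bibitem{CDM}\listing{Cao, J, Demailly, J-P and Matsumura, S}{A general extension theorem for cohomology classes on non reduced analytic subspaces}{Sci. China Math. 60 (2017), 949--962}

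\bibitem{CR}\listing{Chen, J and Rao, S}{$L^2$ extension of $\dbar$-closed forms on weakly pseudoconvex K\"ahler manifolds}{arXiv:2009.14101}

\bibitem{Dem82}\listing{Demailly, J-P}{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}{Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511}

\bibitem{Dem00}\listing{Demailly, J-P}{On the Ohsawa-Takegoshi-Manivel $L^2$ extension theorem}{Complex analysis and geometry (Paris, 1997), Progr. Math. 188 (2000), 47--82}

\bibitem{GZ}\listing{Guan, Q and Zhou, X}{A solution of an $L^2$ extension problem with an optimal estimate and applications}{Ann. of Math. 181 (2015), 1139--1208}

\bibitem{GZopen}\listing{Guan, Q and Zhou, X}{A proof of Demailly's strong openness conjecture}{Ann. of Math. 182 (2015), 605--616}

\bibitem{Guenancia}\listing{Guenancia, H}{Toric plurisubharmonic functions and analytic adjoint ideal sheaves}{Math. Z. 271 (2012), 1011--1035}

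\bibitem{Hormander}\listing{H\"ormander, L}{$L^2$ estimates and existence theorems for the $\dbar$ operator}{Acta Math. 113 (1965), 89--152}

\bibitem{Huang}\listing{Huang, G}{Siu's curvature positivity and $L^2$ extension theorems for $(p,q)$-forms}{arXiv:2607.23094}

\bibitem{Koziarz}\listing{Koziarz, V}{Extensions with estimates of cohomology classes}{Manuscripta Math. 134 (2011), 43--58}

\bibitem{Malgrange}\listing{Malgrange, B}{Ideals of differentiable functions}{Oxford University Press, 1966}

\bibitem{Manivel}\listing{Manivel, L}{Un th\'eor\`eme de prolongement $L^2$ de sections holomorphes d'un fibr\'e hermitien}{Math. Z. 212 (1993), 107--122}

\bibitem{MV}\listing{McNeal, J and Varolin, D}{$L^2$ extension of $\dbar$-closed forms from a hypersurface}{J. Anal. Math. 139 (2019), 421--451}

\bibitem{OT}\listing{Ohsawa, T and Takegoshi, K}{On the extension of $L^2$ holomorphic functions}{Math. Z. 195 (1987), 197--204}

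\bibitem{QZZ}\listing{Qing, C, Zhou, X and Zhu, L}{Optimal $L^2$ extension of cohomology classes and positivity of higher direct images}{arXiv:2612.01993}

\bibitem{Siu}\listing{Siu, Y-T}{Complex-analyticity of harmonic maps, vanishing and Lefschetz theorems}{J. Differential Geom. 17 (1982), 55--138}

\bibitem{ZZ}\listing{Zhou, X and Zhu, L}{Extension of cohomology classes and holomorphic sections defined on subvarieties}{arXiv:1909.08822}

\bibitem{ZZSiu}\listing{Zhou, X and Zhu, L}{Siu's lemma, optimal $L^2$ extension and applications to twisted pluricanonical sheaves}{Math. Ann. 377 (2020), 675--722}

\end{thebibliography}
\end{document}
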